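\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand\C{\mathbb C}
\newcommand\Pee{\mathbb P}
\newcommand\M{\mathcal M}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\T{\mathcal T}
\newcommand\OO{\mathcal O}
\newcommand\g{\mathfrak g}
\newcommand\sExt{\mathcal E\hspace{-1pt}xt}
\newcommand\sHom{\mathcal H\hspace{-1pt}om}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\ext{ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\ob{ob}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Definition}[equation]{Definition}
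\newtheorem{Corollary}[equation]{Corollary}
\newenvironment{Proof}{\noindent\emph{Proof\ }}{\ \ q.e.d.\par\medskip}
\newenvironment{Remarks}{\noindent\textbf{Remarks}\ }{\par\medskip}
\newenvironment{Remark}{\noindent\textbf{Remark}\ }{\par\medskip}

\begin{document}

\title{\textbf{The holomorphic Casson invariant\\
and the equation $d^2=0$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We give a short proof of Thomas' theorem that moduli spaces of stable
sheaves with locally free higher Ext sheaves have perfect
tangent-obstruction complexes, with or without fixed determinant, and
that the resulting virtual cycles are deformation invariant. All the
sheaves are resolved by one graded sum of line bundles, so the moduli
space is cut out of a smooth space, globally, by the equation $d^2=0$.
The Bianchi identity puts its normal cone in a bundle of the correct
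rank, and classical intersection theory then gives the cycle and its
invariance. An example shows that on a non-reduced moduli space
perfectness does not follow from constancy of the dimensions of the
higher Ext groups alone.
\end{abstract}

\section{Introduction}

The holomorphic Casson (or Donaldson--Thomas) invariant of a
Calabi-Yau 3-fold was defined in \cite{Th} as the degree of a virtual
cycle on a moduli space $\M$ of stable sheaves. It rests on Theorem
3.30 of that paper. This says that on a smooth projective variety of
any dimension, if the groups $\Ext^i(\E,\E)$, $i\ge3$, do not vary over
$\M$, then the deformation theory given by $\Ext^1$ and $\Ext^2$ is
perfect; in positive rank so are its trace-free and fixed determinant
versions. The virtual cycles and their deformation invariance are
Corollaries 3.39 and 3.53 there. Our purpose is to give a short proof
of these results.

The usual proofs work on $\M$ itself, and most of their effort goes
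into making up for the lack of an ambient space. In \cite{Th} this
takes the form of an obstruction theory for sheaves, a comparison with
that of the determinant, a two-step resolution, and a second
obstruction theory for families, compatible with the first in the sense
of Li and Tian \cite{LT}. Huybrechts and Thomas \cite{HT} construct
truncated Atiyah and Kodaira--Spencer classes, prove that their product
is the obstruction, and apply Verdier duality and the theory of Behrend
and Fantechi \cite{BF}. Sch\"urg, To\"en and Vezzosi \cite{STV} use the
derived stack of perfect complexes. (These last two approaches also
cover complexes, which we do not.)

Here we write down an ambient space. In Section 2 we resolve every
sheaf of $\M$ by the same finite graded bundle $P$, so that only the
differential $d$ varies. Then $\M$ is the zero scheme of $d^2$ on a
smooth space of degree one endomorphisms of $P$ modulo conjugation, and
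the finite dimensional complex $(\End P,[d,\,\cdot\,])$ computes
$\Ext^*(\E,\E)$.

Section 3 reads the theorem off from this. The obstruction is the value
of the equation, and the two-step resolution is its derivative. The
identity $[d,d^2]=0$ confines the normal cone of $\M$ to a subbundle,
where we intersect it with the zero section. Deformation invariance is
the commutativity of intersections with two divisors. Determinants need
one short cocycle computation, which can be skipped when
$h^{0,1}=h^{0,2}=0$. No cotangent complex, Atiyah class or dg scheme
enters the proofs. We use \cite{LT} only to recognise our cycles as
those of \cite{Th}, which also shows them to be independent of choices.

Two points about the statements should be made. First, we take ``do not
vary'' to mean that the higher Ext sheaves are locally free on $\M$.
This is what the proof in \cite{Th} uses. It holds whenever the higher
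trace-free Ext groups vanish, and it is equivalent to constancy of
dimension when $\M$ is reduced. For non-reduced $\M$ the pointwise
hypothesis still gives us deformation invariant cycles, but the example
ending the paper shows that it does not give perfectness. Second, in
rank zero the hypothesis has to be checked separately on 3-folds whose
canonical bundle is not trivial; see the remark after Corollary
\ref{casson}.

\medskip\noindent\textbf{Sources.} The closest earlier work is that of
Behrend, Ciocan-Fontanine, Hwang and Rose \cite{BCHR}, who found that
$\M$ has a global finite dimensional model of gauge theoretic type.
They use Hochschild cochains of truncated graded modules. This requires
a comparison of sheaves and their Ext groups with those of such
modules, and produces a derived scheme to which \cite{BF} is applied.
Using a resolution reduces the comparison to Propositions \ref{open}
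and \ref{ext} below. The first two steps of our resolution appear in
the proof of \cite[3.30]{Th}, as does the way we split off the trace
parts; the whole of it is used in \cite{JS}. The square of a lifted
differential on such a resolution is Inaba's obstruction class
\cite{In1}. That obstructions are trace-free is due to Mukai \cite{Mu}
and Artamkin \cite{Ar}, and Inaba \cite{In2} proves it on $K3$ and
abelian surfaces by passing to the last syzygy, as we shall. The proof
of Theorem \ref{inv} is the codimension one case of a well known
rational equivalence of Vistoli \cite{Vi}, \cite{Kr}.

\section{Sheaves as differentials}

The model to keep in mind is the gauge theory of \cite[Section 2]{Th}.
A holomorphic structure on a fixed smooth bundle is an operator
$\bar\partial_A$ of square zero, taken up to gauge transformations.
This equation is overdetermined, but the Bianchi identity compensates.
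We shall set up the same picture in finite dimensions, with a graded
sum of line bundles in place of the smooth bundle.

Throughout, $B$ is a point or a smooth connected affine complex curve,
and $\pi\colon X\to B$ is a smooth projective morphism with connected
fibres of dimension $n\ge1$, polarised by $\OO(1)$. For a noetherian
$B$-scheme $T$ we write $p\colon X_T\to T$ for the base change, and we
omit $p^*$ in tensor products. Fix a rank $r\ge0$ and integral Chern
classes on the fibres, locally constant over $B$. A \emph{family} over
$T$ is a $T$-flat coherent sheaf on $X_T$ whose fibres are Gieseker
stable with these invariants. We use the following standard results.

\begin{description}
\item[(a)] Stable sheaves are simple and pure, stability is an open
condition, and the \'etale sheafification of the functor of isomorphism
classes of families is represented by a quasi-projective $B$-scheme
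$\M$. It is projective over $B$ if there are no strictly semistable
sheaves (\cite[Theorem 1.21]{Sim}, \cite{HL}).

\item[(b)] If $\F$ is flat over $T$ and its fibres have no higher
cohomology, then $p_*\F$ is a vector bundle whose formation commutes
with base change. For any $\OO_T$-module $I$ the sheaf $\F\otimes I$
has direct image $p_*\F\otimes I$ and no higher direct images.

\item[(c)] Let $\F\to\G$ be a map of coherent sheaves on a proper
$T$-scheme, with $\G$ flat over $T$. If it is injective on the fibre
over $t$, then over a neighbourhood of $t$ it is injective with flat
cokernel (\cite[22.5]{Ma} and openness of flatness). In particular a
fibrewise injection of a coherent sheaf into a vector bundle on $T$ is
the inclusion of a subbundle.

\item[(d)] The sheaves $R^k:=R^k\pi_*\OO_X$ are vector bundles and
commute with base change. The relative Picard scheme has an identity
component $\Pic^0$ which is smooth over $B$, with Lie algebra $R^1$
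(\cite[Section 5]{Kl}).

\item[(e)] The quotient of a variety by a free action of a linear
algebraic group is an algebraic space, and the intersection theory of
\cite[Chapters 1--6]{Fu} is valid for algebraic spaces
(\cite[Section 6]{EG}).
\end{description}

Put $N=n+2$. Given integers $m_0<\dots<m_N$ and a family $\E$ over $T$,
set $\K_0=\E$ and
\begin{equation} \label{steps}
V_j=p_*\K_j(m_j),\qquad P_j=V_j\otimes\OO(-m_j),\qquad
\K_{j+1}=\ker(P_j\to\K_j).
\end{equation}
We choose the $m_j$ once and for all, one after another, so that for
every sheaf of $\M$
\begin{itemize}
\item $\K_j(m_j)$ is generated by its sections, and
\item $\K_i(m_j)$ for $i\le j$, and $\OO(m_j-m_i)$ for $i<j$, have no
higher cohomology.
\end{itemize}
This is possible by Serre's theorems, applied to a family over a base
of finite type which contains every sheaf of $\M$. At each stage (b)
shows that $V_j$ is a vector bundle, and that $\K_{j+1}$ is flat and
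commutes with base change. The rank $v_j$ of $V_j$ is determined by the
Hilbert polynomial. We call the exact sequence
$$
P_N\xrightarrow{d_N}P_{N-1}\to\cdots\to P_1\xrightarrow{d_1}P_0
\xrightarrow{\ q\ }\E\to0
$$
the \emph{standard resolution} of $\E$. The map $d_N$ need not be
injective.

Now forget $\E$. Given any vector bundles $V_j$ of ranks $v_j$ on $T$,
define $P_j=V_j\otimes\OO(-m_j)$ and the graded algebra
$$
\g=\bigoplus_k\g^k,\qquad \g^k=\bigoplus_jp_*\sHom(P_j,P_{j-k}).
$$
The $\g^k$ are vector bundles on $T$ and commute with base change.
Since the $m_j$ increase, $\g^k=0$ for $k<0$, and
$\g^0=\bigoplus\End V_j$. A section $d$ of $\g^1$ defines the operator
$$
\partial x=dx-(-1)^kxd,\qquad x\in\g^k,
$$
which makes $\g$ a complex if $d^2=0$. A pair $(V,d)$ with $d^2=0$ is
\emph{standard at} $t\in T$ if its fibre at $t$ is isomorphic to the
standard resolution of a sheaf of $\M$. It is \emph{standard} if this
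holds at every point.

\begin{Prop} \label{open}
The set of points at which a pair is standard is open. The functor
$(V,d)\mapsto\coker d_1$ is an equivalence from standard pairs over $T$
to families over $T$, with isomorphisms as morphisms.
\end{Prop}

\begin{Proof}
Let $(V,d)$ be standard at $t$. Apply (c) to the maps
$\coker d_{j+1}\to P_{j-1}$, $1\le j<N$. After shrinking $T$ around $t$
we find that $P$ is exact at $P_1,\dots,P_{N-1}$ and that
$\E=\coker d_1$ is flat. By (a) we may assume that $\E$ is a family.

Suppose inductively that $P_{j-1}\to\dots\to P_0\to\E$ has been
identified with the beginning of the standard resolution of $\E$. Then
$P_j$ maps to the sheaf $\K_j$ of (\ref{steps}). The adjoint map
$V_j\to p_*\K_j(m_j)$ of vector bundles is an isomorphism at $t$, and
therefore near $t$. So near $t$ the pair $(V,d)$ is canonically
isomorphic to the standard resolution of its cokernel. This proves
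openness, and shows that (\ref{steps}) is an inverse functor.
\end{Proof}

\begin{Prop} \label{ext}
Let $(V,d)$ be the standard resolution of a family $\E$ over an affine
scheme $T$, and let $I$ be an $\OO_T$-module. Composition with $q$
induces isomorphisms
$$
H^k(\g\otimes I,\partial)\cong\Ext^k_{X_T}(\E,\E\otimes I),
\qquad k\le n+1.
$$
\end{Prop}

\begin{Proof}
By the choice of $m_j$, the sequences
$0\to\K_{i+1}\to P_i\to\K_i\to0$, $i<j$, remain exact when we twist by
$\OO(m_j)$ and push down. Also $p_*\K_j(m_j)=V_j=p_*P_j(m_j)$. Splicing
gives an exact sequence of vector bundles
\begin{equation} \label{row}
0\to p_*P_j(m_j)\to p_*P_{j-1}(m_j)\to\cdots\to p_*P_0(m_j)\to
p_*\E(m_j)\to0.
\end{equation}
Filter both sides of the map of complexes
$\g\otimes I\to\Hom(P_\bullet,\E\otimes I)$ by the index $j$ of the
source $P_j$. The cone of the $j$th graded piece is (\ref{row})
tensored with $V_j^*\otimes I$, which is exact. So the map is a
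quasi-isomorphism. By (b), $\Ext^i(P_j,\E\otimes I)=0$ for $i>0$, so
the target computes $\Ext^k(\E,\E\otimes I)$ for $k<N$.
\end{Proof}

\begin{Theorem} \label{chart}
There is an algebraic space $A$, smooth over $B$, with vector bundles
$\g^k$, maps $\partial\colon\g^k\to\g^{k+1}$ and a section $s$ of
$\g^2$, such that $\M$ is the zero scheme of $s$ and
\begin{equation} \label{bianchi}
\partial s=0\quad\text{on all of }A.
\end{equation}
We have $T_{A/B}=\g^1/\partial\g^0$, and the derivative of $s$ along
$\M$ is $\partial$. If $f\colon T\to\M$ classifies a family, then
$f^*(\g,\partial)$ is the complex attached to its standard resolution.
\end{Theorem}

\begin{Proof}
Take $V_j=\OO_B^{\,v_j}$. The group $G=\big(\prod GL(v_j)\big)/\C^*$
acts by conjugation on the total space of $\g^1$, which is smooth over
$B$. Let $U$ be the set of points $d$ of this space such that
\begin{itemize}
\item the kernel of $\partial\colon\g^0\to\g^1$ consists of the
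scalars, and
\item either $d^2\ne0$, or $d$ is standard.
\end{itemize}
The first condition is open and says that the stabiliser of $d$ is
trivial. The second is open by Proposition \ref{open}. Every standard
$d$ lies in $U$, by Proposition \ref{ext} with $k=0$ and the simplicity
of stable sheaves.

Put $A=U/G$. The bundles $\g^k$, the maps $\partial$ and the section
$s=d^2$ are equivariant, so they descend to $A$. The zero scheme of $s$
in $U$ represents standard pairs with trivialised $V_j$. By Proposition
\ref{open} its quotient is the sheafified functor of families, which is
$\M$; this also gives the last assertion. Equation (\ref{bianchi}) is
$d\cdot d^2=d^2\cdot d$. Finally, to first order in $x\in\g^0$ and
$a\in\g^1$,
\begin{equation} \label{lin}
(1+x)d(1+x)^{-1}=d-\partial x,\qquad (d+a)^2=d^2+\partial a,
\end{equation}
which gives the tangent bundle and the derivative.
\end{Proof}

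\section{Virtual moduli cycles}

Theorem \ref{chart} cuts out $\M$ by too many equations. We shall see
that along $\M$ the bundle $\g^2$ can be replaced by the kernel of
$\partial$. First we match the linear algebra of $s$ with the
deformation theory of sheaves.

\subsection*{Sheaf deformation theory}

Let $T\subset T'$ be a closed embedding of affine $B$-schemes whose
ideal $I$ has square zero, and let $\E$ be a family over $T$ with
standard resolution $(V,d)$. An \emph{extension} of $\E$ is a family
over $T'$ together with an identification of its restriction with $\E$.

As $T'$ is affine the $V_j$ lift to vector bundles $V'_j$, uniquely up
to isomorphism, and $d$ lifts to a degree one endomorphism $d'$ of the
corresponding graded bundle $P'$. Its square lies in $\g^2\otimes I$
and commutes with $d'$, so it defines a class
$$
\ob=[d'^{\,2}]\in H^2(\g\otimes I)=\Ext^2(\E,\E\otimes I).
$$

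\begin{Lemma} \label{defs}
The class $\ob$ is independent of the lifts, is natural in the pair
$T\subset T'$, and vanishes if and only if $\E$ has an extension. The
isomorphism classes of extensions then form a torsor under
$\Ext^1(\E,\E\otimes I)$.
\end{Lemma}

\begin{Proof}
Being standard is a condition on points, so by Proposition \ref{open}
extensions correspond to lifts $d'$ of square zero, up to conjugation
by $1+\g^0\otimes I$. The lifts form a torsor under $\g^1\otimes I$,
and the formulae (\ref{lin}) hold exactly for $d'$ since $I^2=0$. This
gives everything except naturality, which holds because lifts can be
pulled back.
\end{Proof}

When $T'$ is the trivial thickening of $T$ by $I$, the set of
extensions is the \emph{tangent functor}
$\T^1(I)=\Ext^1(\E,\E\otimes I)$. Up to sign this is the usual
identification, by the class of the sequence
$0\to\E\otimes I\to\E'\to\E\to0$ on $X_T$. Indeed if
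$\E'=\coker(d_1+a_1)$, then the evident lift $P_0\to\E'$ of $q$
composes with $d_1$ to give $-qa_1$.

\subsection*{The trace map}

Whenever traces or determinants are involved we fix a line bundle $L$
on $X$ with the given first Chern class on the fibres. Then
$\E\mapsto\det\E\otimes L^{-1}$ is a morphism $\M\to\Pic^0$, and $\M_L$
is its fibre over the zero section $e\colon B\to\Pic^0$.

If $Q$ is a finite locally free resolution of $\E$, then
$\Ext^*(\E,\E\otimes I)$ is the hypercohomology of
$\sHom^\bullet(Q,Q\otimes I)$. The alternating sum of traces on
$\sHom^0$ and the inclusion of the scalars induce natural maps
$$
\tr\colon\Ext^k(\E,\E\otimes I)\to R^k\otimes I,\qquad
\id\colon R^k\otimes I\to\Ext^k(\E,\E\otimes I),
$$
with $\tr\circ\id=r$ (\cite[10.1]{HL}). A subscript $0$ denotes the
kernel of $\tr$.

\begin{Prop} \label{trace}
$\tr(\ob)=0$.
\end{Prop}

\begin{Proof}
Since $N\ge n$, the flat sheaf $\K_N$ is locally free on the fibres,
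and so is locally free. We use the resolution
$Q=(\K_N\to P_{N-1}\to\dots\to P_0)$.

Cover $X_{T'}$ by affine open sets $U_\alpha$ on which $\K_N$ is free.
Lift $Q$ over $U_\alpha$ to a graded bundle $Q^\alpha$ with a degree
one endomorphism $d_\alpha$, and lift the identity to graded
isomorphisms $\phi_{\alpha\beta}\colon Q^\beta\to Q^\alpha$ on
overlaps. On the terms $P_0,\dots,P_{N-1}$ we use the global lifts
$P'$, $d'$ and $\phi_{\alpha\beta}=1$, so that local choices are made
only for $\K_N$ and the map out of it. Put
$$
a_\alpha=d_\alpha^2,\qquad
b_{\alpha\beta}=\phi_{\alpha\beta}d_\beta\phi_{\alpha\beta}^{-1}
-d_\alpha,\qquad
c_{\alpha\beta\gamma}=\phi_{\alpha\beta}\phi_{\beta\gamma}
\phi_{\alpha\gamma}^{-1}-1.
$$
These vanish on $X_T$, so they are \v Cech cochains with values in
$\sHom^\bullet(Q,Q\otimes I)$. With $\delta$ the \v Cech differential,
$$
\partial a=0,\qquad \delta a=\partial b,\qquad
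\delta b=-\partial c,\qquad \delta c=0.
$$
The first and last identities are associativity. The other two follow
from (\ref{lin}) and the equations
$$
a_\beta=(d_\alpha+b_{\alpha\beta})^2,\qquad
d_\alpha+b_{\alpha\beta}+b_{\beta\gamma}=
(1+c_{\alpha\beta\gamma})(d_\alpha+b_{\alpha\gamma})
(1+c_{\alpha\beta\gamma})^{-1}.
$$
So $a+b+c$ is closed under the total differential, which is
$\delta+(-1)^i\partial$ on \v Cech $i$-cochains.

The quasi-isomorphism
$\sHom^\bullet(Q,Q\otimes I)\to\sHom^\bullet(Q,\E\otimes I)$ sees only
components with target $P_0$. It kills $b$ and $c$, whose targets are
$P_{N-1}$ and $\K_N$, and since $N\ge3$ it sends $a$ to $qd_1'd_2'$.
Hence $a+b+c$ represents $\ob$.

The trace, on the other hand, sees only $c$, which is an endomorphism
of $\K_N$. As $\det(1+c)=1+\tr_{\K_N}c$, we conclude that
$(-1)^N\tr(\ob)\in R^2\otimes I$ is the obstruction to extending the
line bundle $\det\K_N$. This is a product of powers of the $\det P_j$
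and $L$, which extend, and of $\det\E\otimes L^{-1}$, which is
unobstructed because $\Pic^0$ is smooth over $B$.
\end{Proof}

\begin{Lemma} \label{det}
Suppose that $r>0$ and that $\E$ is classified by a map $T\to\M_L$. If
$\E$ has an extension then it has one of determinant $L$. The tangent
functor of $\M_L$ is
$$
\T^1(I)\big/\id(R^1\otimes I)\ \cong\ \Ext^1_0(\E,\E\otimes I)
=:\T^1_0(I).
$$
\end{Lemma}

\begin{Proof}
The line bundles $\lambda$ on $X_{T'}$ trivialised on $X_T$ form the
complex vector space $R^1\otimes I=\ker(\Pic^0(T')\to\Pic^0(T))$. They
act on extensions by tensor product, and
$\det(\E'\otimes\lambda)=\det\E'\otimes\lambda^r$. So each orbit
contains exactly one extension of determinant $L$. For the trivial
thickening, tensoring with $\lambda$ adds $\id(\lambda)$ to the
extension class.
\end{Proof}

\subsection*{The two-step resolution}

A universal sheaf $\E$ exists \'etale locally on $\M$, uniquely up to
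line bundles from the base. So the relative Ext sheaves
$\T^k=\sExt^k_p(\E,\E)$, with their maps $\tr$ and $\id$, exist
globally. For $k\le n+1$ they are the cohomology sheaves of $\g|_\M$,
by Proposition \ref{ext}. Our hypothesis is that
\begin{equation} \label{hyp}
\T^k\text{ is locally free on $\M$ for }3\le k\le n.
\end{equation}

\begin{Lemma} \label{sub}
Under (\ref{hyp}), $E_2:=\ker(\partial\colon\g^2|_\M\to\g^3|_\M)$ is a
subbundle of $\g^2|_\M$, and taking this kernel commutes with base
change and with tensoring by any module. Moreover (\ref{hyp}) holds if
either
\begin{itemize}
\item $\Ext^k_0(\E,\E)=0$ for all $\E\in\M$ and $k\ge3$, or
\item $\M$ is reduced and $\dim\Ext^k(\E,\E)$ is constant for each
$k\ge3$.
\end{itemize}
\end{Lemma}

\begin{Proof}
On $\M$ put $W^k=\g^k/\partial\g^{k-1}$. For $k\le n+1$ we have an
exact sequence
$$
0\to\T^k\to W^k\to\g^{k+1}\to W^{k+1}\to0,
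$$
and on the fibre at $\E$ the middle map has kernel $\Ext^k(\E,\E)$.
This vanishes for $k=n+1$, so $W^{n+1}$ and $W^{n+2}$ are locally free
by (c).

If $W^{k+1}$ is locally free then the sequence is locally split. Hence
$\T^k$ has fibres $\Ext^k(\E,\E)$, and $W^k$ is locally free if $\T^k$
is. Each of the two listed conditions makes $\T^k$ locally free at this
stage, for $k\ge3$: the first by (c) applied to
$\tr\colon\T^k\to R^k\otimes\OO_\M$, the second because the fibre
dimension is constant. By descending induction they imply (\ref{hyp}),
and (\ref{hyp}) implies that $W^3$ is locally free. Then $\g^2\to\g^3$
is a surjection onto a subbundle, which gives the claims about $E_2$.
\end{Proof}

Recall from \cite{LT} that a \emph{tangent-obstruction complex}
consists of the tangent functor, a sheaf $\mathcal Ob$, and natural
classes in $f^*\mathcal Ob\otimes I$ which vanish exactly when the
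family classified by $f$ extends. It is \emph{perfect}, with global
resolution a map of vector bundles $E_1\to E_2$, if for every affine
$T$, every $f$ and every $I$ the map
$f^*E_1\otimes I\to f^*E_2\otimes I$ has kernel the tangent functor and
cokernel $f^*\mathcal Ob\otimes I$. When $B$ is a point the following
is \cite[Theorem 3.30]{Th}.

\begin{Theorem} \label{main}
Assume (\ref{hyp}). Then $(\T^1,\T^2)$ is a perfect tangent-obstruction
complex for $\M$ over $B$. If $r>0$ then so is $(\T^1,\T^2_0)$, and
$(\T^1_0,\T^2_0)$ is one for $\M_L$. They have the global resolutions
$$
E_1\xrightarrow{\partial}E_2,\qquad E_1\xrightarrow{\partial}E_2^0,
\qquad \big(E_1^0\xrightarrow{\partial}E_2^0\big)\big|_{\M_L}
$$
respectively, where $E_1=T_{A/B}|_\M$ and
$$
E_1^0=E_1/\id(R^1\otimes\OO_\M),\qquad
E_2^0=\ker\big(E_2\to\T^2\xrightarrow{\tr}R^2\otimes\OO_\M\big).
$$
\end{Theorem}

\begin{Proof}
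Consider the complex $f^*\g\otimes I$. By Theorem \ref{chart},
$f^*E_1\otimes I$ is its module of 1-cochains modulo coboundaries. By
Lemma \ref{sub}, $f^*E_2\otimes I$ is its module of 2-cocycles. So the
map between them has kernel $\T^1(I)$ and cokernel
$\Ext^2(\E,\E\otimes I)$, which equals $f^*\T^2\otimes I$ by right
exactness. With Lemma \ref{defs} this proves the first statement.

Let $r>0$. Then $\tr\circ\id=r$ shows that $E_2\to R^2\otimes\OO_\M$ is
onto, and that $\id\colon R^1\otimes\OO_\M\to\ker\partial\subset E_1$
is injective on every fibre. So $E_2^0$ and $E_1^0$ are vector bundles.
Replacing $E_2$ by $E_2^0$ changes the cokernel to its direct summand
$f^*\T^2_0\otimes I$, which contains $\ob$ by Proposition \ref{trace}.
Replacing $E_1$ by $E_1^0$ divides the kernel by $\id(R^1\otimes I)$.
By Lemma \ref{det} this gives the tangent functor of $\M_L$, and $\ob$
is also the obstruction for $\M_L$.
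\end{Proof}

\subsection*{The cycles}

We continue to assume (\ref{hyp}). Let $J$ be the ideal of
$\M\subset A$ and let $C=C_{\M/A}$ be the normal cone. It has pure
dimension $\dim A=\rk E_1+\dim B$. The section $s$ gives a section
$\bar s$ of $\g^2|_\M\otimes J/J^2$, that is, a surjection
$\g^2|_\M^*\to J/J^2$, and so embeds $C$ in $\g^2|_\M$.

\begin{Lemma} \label{cone}
$C\subset E_2$, and if $r>0$ then $C\subset E_2^0$.
\end{Lemma}

\begin{Proof}
By (\ref{bianchi}) and Lemma \ref{sub}, $\bar s$ lies in
$E_2\otimes J/J^2$. So the surjection factors through $E_2^*$, which is
the first claim. \'Etale locally on $A$ choose a section of $U\to A$.
It lifts the standard resolution of the universal sheaf to the
thickening of $\M$ defined by $J^2$, and the square of the lifted
differential is $\bar s$. By Proposition \ref{trace}, then, $\bar s$
maps to zero in $R^2\otimes J/J^2$, and so lies in
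$E_2^0\otimes J/J^2$.
\end{Proof}

\begin{Definition} \label{cycles}
Writing $0^!$ for intersection with the zero section and $e^!$ for the
Gysin map of $e\colon B\to\Pic^0$, put
$$
Z=0^!_{E_2}[C]\in A_*(\M)
$$
and, if $r>0$,
$$
Z'=0^!_{E_2^0}[C]\in A_*(\M),\qquad Z_0=e^!Z'\in A_*(\M_L).
$$
\end{Definition}

With $\ext^k=\dim\Ext^k(\E,\E)$, their dimensions exceed $\dim B$ by
$\ext^1-\ext^2$, $\ext^1-\ext^2_0$ and $\ext^1_0-\ext^2_0$
respectively.

To compare with \cite{Th} we recall the construction of
\cite[Introduction and Section 3]{LT}. A perfect tangent-obstruction
complex with resolution $E_1\to E_2$ determines a cycle in the total
space of $E_2$, characterised as follows. Over the formal neighbourhood
of each closed point $x$, it is the pull-back of the normal cone of the
Kuranishi map under a surjection $E_2\to\mathcal Ob|_x\otimes\OO$
extending the canonical one at $x$. The virtual cycle is its
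intersection with the zero section, and does not depend on the
resolution.

\begin{Prop} \label{same}
Let $B$ be a point. Then $Z$, $Z'$ and $Z_0$ are the Li--Tian virtual
cycles of the three complexes of Theorem \ref{main}; in particular they
are independent of the resolution. If the moduli space is smooth, each
is the top Chern class of its obstruction sheaf, which is locally free.
\end{Prop}

\begin{Proof}
We work with analytic germs at a point $x$. Let $F$ be $E_2$ or
$E_2^0$, extended to a direct summand of $\g^2$ over the germ of $A$,
and let $\sigma$ be the projection of $s$ to $F$. By the proof of Lemma
\ref{cone}, $\sigma\equiv s$ modulo $J^2$. So $\sigma$ cuts out $\M$,
by Nakayama's lemma, and gives the same obstruction classes and the
same embedding $C\subset F$. By the implicit function theorem, in
suitable coordinates $(z,y)$ and a suitable trivialisation
$F=F'\oplus\mathcal Ob|_x$ we have $\sigma=(z,\kappa(y))$ with
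$d\kappa(0)=0$. Then $\kappa$ is the Kuranishi map and $C$ is the
product of $F'$ with its normal cone. This deals with $Z$ and $Z'$.

For $Z_0$, note that the tensor product map $\M_L\times\Pic^0\to\M$ is
the base change of the $r$th power map of $\Pic^0$, so it is \'etale
and surjective. Thus the germ of $\M$ at $x\in\M_L$ is that of
$\M_L\times\Pic^0$. Any two embeddings of a germ in smooth germs of the
same dimension are isomorphic, so
\begin{equation} \label{prod}
(A,\M)\cong(A'\times\Pic^0,\ \M_L\times\Pic^0)
\end{equation}
for a smooth germ $A'\supset\M_L$. Hence $C$ is flat over $\Pic^0$
along $\M_L$, so $e^![C]=[C|_{\M_L}]$ and
$Z_0=0^!_{E_2^0}[C|_{\M_L}]$. Near $x$ the cone $C|_{\M_L}$ is
$C_{\M_L/A'}$, embedded by $\sigma|_{A'}$, and the previous argument
applies to this section.

If $\M$ is smooth then $C$ is the normal bundle $E_1/T_\M$, embedded in
$F$ by $\partial$. So the obstruction sheaf is the bundle $F/C$, and
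$0^!_F[C]=c_{\mathrm{top}}(F/C)\cap[\M]$. Applying $e^!$ gives the
result for $\M_L$, which is smooth if and only if $\M$ is.
\end{Proof}

\subsection*{Deformation invariance}

Now let $B$ be a curve. For a point $\iota_t\colon\{t\}\to B$, the
integers $m_j$ also serve for $X_t$, and the data $A$, $s$, $E_i$,
$E_i^0$ restrict to the corresponding data for $X_t$. The next result
is \cite[Corollary 3.53]{Th}.

\begin{Theorem} \label{inv}
Assume (\ref{hyp}). The Gysin map $\iota_t^!$ takes each of $Z$, $Z'$
and $Z_0$ to the corresponding cycle for $X_t$.
\end{Theorem}

\begin{Proof}
Gysin maps commute with one another and with proper push-forward
(\cite[6.2, 6.4]{Fu}), and over $t$ the map $e^!$ is the Gysin map of
the origin of $\Pic^0(X_t)$. So it is enough to show that
$$
\iota_t^![C]=[C_{\M_t/A_t}]\quad\text{in }A_*(C|_{\M_t}).
$$
Let $u\colon D\to\mathbb A^1$ be the deformation of $A$ to the normal
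cone of $\M$ (\cite[Chapter 5]{Fu}). Thus $u^{-1}(0)=C$, with dense
complement $A\times\C^*$. The closure $D'$ of $A_t\times\C^*$ is the
deformation of $A_t$ to $C_{\M_t/A_t}$. Since $A$ is smooth over $B$,
$$
\iota_t^![D]=[D']+\gamma
$$
for a cycle $\gamma$ supported on $u=0$. Let $u^!$ denote intersection
with the divisor $u=0$. This divisor is principal, so $u^!\gamma=0$.
Intersections with two divisors commute (\cite[2.4]{Fu}), and therefore
$$
\iota_t^![C]=\iota_t^!u^![D]=u^!\iota_t^![D]=u^![D']=[C_{\M_t/A_t}],
$$
as required.
\end{Proof}

\begin{Remarks}
In the language of \cite{BF}, the pair $(\bar s,\id)$ maps
$[E_2^*\to E_1^*]$ to the truncated cotangent complex
$[J/J^2\to\Omega_{A/B}|_\M]$. It is onto in degree $-1$ and bijective
in degree $0$, so it is a perfect obstruction theory, and $Z$ is its
virtual class. The same holds for $E_2^0$ and $Z'$, and by (\ref{prod})
for $\M_L$.

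Suppose that instead of (\ref{hyp}) we know only that the numbers
$\ext^k$, $k\ge3$, are constant. The proof of Lemma \ref{sub} still
gives bundles $E_2$, and $E_2^0$ if $r>0$, on $\M_{\mathrm{red}}$. A
closed point of $C$ is the image of $\bar s$ under a map
$J/J^2\to\C$, so it is a cocycle of trace zero. Thus $C_{\mathrm{red}}$
lies in these bundles. Since Chow groups ignore nilpotents, Definition
\ref{cycles} still makes sense and Theorem \ref{inv} holds with the
same proof.
\end{Remarks}

\subsection*{The holomorphic Casson invariant}

\begin{Corollary} \label{casson}
Suppose that the fibres of $X\to B$ are 3-folds, and either that their
canonical bundles are trivial, or that $r>0$ and their anticanonical
bundles are effective. Then (\ref{hyp}) holds, so the cycles of
Definition \ref{cycles} exist and are deformation invariant. For $r>0$
the cycle $Z_0$ of a fibre has dimension
$\sum_{k=0}^3(-1)^{k+1}\ext^k_0$.

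If the canonical bundles are trivial and there are no strictly
semistable sheaves, the holomorphic Casson invariant of $X_t$, namely
the degree of its cycle $Z_0$ (or of $Z$, if $r=0$), is an integer
independent of $t$.
\end{Corollary}

\begin{Proof}
On a fibre with canonical bundle $K$, the trace on $\Ext^3(\E,\E)$ is
Serre dual to $\id\colon H^0(K)\to\Hom(\E,\E\otimes K)$. If $K$ is
trivial this is onto, because $\E$ is simple. Otherwise $\E$ is
torsion-free, and a nonzero section of $K^{-1}$ embeds
$\Hom(\E,\E\otimes K)$ in $\Hom(\E,\E)=\C$. The section vanishes
somewhere, so the image misses the identity and is zero. In both cases
$\Ext^3_0(\E,\E)=0$, and Lemma \ref{sub} applies. For $r>0$ we also
have $\ext^0_0=0$, which gives the dimension.

If $K$ is trivial then $\ext^1=\ext^2$ and $h^{0,1}=h^{0,2}$ by Serre
duality, so $Z$ and $Z_0$ have dimension $\dim B$. Without strictly
semistable sheaves $\M$ and $\M_L$ are proper over $B$, so the relevant
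cycle pushes forward to $\lambda[B]$ for an integer $\lambda$. By
Theorem \ref{inv} the invariant of every fibre is $\lambda$.
\end{Proof}

\begin{Remark}
Corollary 3.39 of \cite{Th} also mentions rank zero when $K$ is not
trivial, deducing it from the vanishing of $\Ext^3_0$. That vanishing
can fail in rank zero, as it does for a point of $\Pee^3$. Whenever it
holds, Lemma \ref{sub} and all the results about $Z$ apply. The cycle
$Z'$ is also available in rank zero if
$\tr\colon\T^2\to R^2\otimes\OO_\M$ has locally free cokernel, since
$E_2^0$ is then a subbundle and Proposition \ref{trace} holds in every
rank.
\end{Remark}

\noindent\textbf{Example\ } We show that in Theorem \ref{main} one
cannot replace (\ref{hyp}) by constancy of the numbers $\ext^k$. On
$\Pee^1\times\Pee^1$, with coordinate $t$ on the second factor, take
the extension
$$
0\to\OO(-2,2)\to V\to\OO\to0
$$
with class $t^2\in H^0(\Pee^1,\OO(2))\cong H^1(\OO(-2,2))$. Let $Y$ be
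the 3-fold of lines in $V$. Over $t=0$ the extension splits uniquely,
and the summand $\OO$ defines a rational curve $\Gamma\subset Y$.
Deformations of $\Gamma$ are splittings, so its Hilbert scheme is
$\Spec S$ with $S=\C[t]/(t^2)$, and its normal bundle is
$\OO\oplus\OO(-2)$. Since $H^1(\OO_\Gamma)=0$, $\Spec S$ is also the
deformation space of $\OO_\Gamma$; let $\F$ be the universal sheaf. The
groups $\Ext^k(\OO_\Gamma,\OO_\Gamma)$ are one dimensional for
$0\le k\le3$, so the Ext groups of $\F$ are computed by a minimal
complex
\begin{equation} \label{min}
S\xrightarrow{\ 0\ }S\xrightarrow{\ t\ }S\xrightarrow{\ 0\ }S.
\end{equation}
The first map vanishes because the identity is a cocycle, and the last
by Serre duality, $K_Y$ being trivial along the family of curves. The
middle one is determined by its kernel, $\Hom(\Omega_S,S)\cong tS$.

Now let $X=Y\times W$ with $W$ an elliptic curve, and let $\M$ be the
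moduli space of stable sheaves with the Chern classes of
$\OO_{\Gamma\times W}$. The bundle $\OO_Y(1)$ has positive degree on
every irreducible curve $\Gamma'\ne\Gamma$ on which $t$ is constant,
and degree zero on $\Gamma$. So $\Gamma$ is the only effective cycle in
its homology class. The same follows for $\Gamma\times W$, because the
components of a homologous effective cycle are contracted by $X\to Y$.
Every sheaf of $\M$ is therefore torsion-free of rank one on
$\Gamma\times W$. There it has Chern character $1$, by
Grothendieck-Riemann-Roch and the injectivity of
$H_*(\Gamma\times W)\to H_*(X)$. So it is a twist of
$\OO_{\Gamma\times W}$ by a line bundle from $W$, and all the numbers
$\ext^k$ are constant on $\M$.

By the K\"unneth formula, the Ext groups of the family
$\F\boxtimes\OO_W$ over $\Spec S$ are computed by the sum of
(\ref{min}) and its shift by one place to the right. Thus
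$\T^1(S)=tS\oplus S$ has length 3, while $\T^2=S/tS\oplus tS$ has
length 2. But the lengths of the kernel and cokernel of a map of finite
free $S$-modules differ by an even number. So $(\T^1,\T^2)$ is not
perfect.

\end{document}
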